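\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\providecommand{\I}{\mathrm{i}}
\providecommand{\D}{\mathrm{d}}
\providecommand{\EXP}[1]{\mathrm{e}^{#1}}
\providecommand{\E}{\mathbb{E}}
\providecommand{\mat}[1]{\mathcal{#1}}

\begin{document}

\title{Beyond the Weak Limit of the 3-State Quantum Walk on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weak limit describes the probability density function (PDF) of a quantum walk only after its oscillations are averaged out. We find the limit law of the oscillating PDF itself. For every homogeneous walk of finite range on the line and every initial state, the wave function near a typical site becomes a sum of plane waves with random phases. We determine the joint law of these phases for every 3-state coin without zero entries: they are either independent or locked in pairs, according to an explicit criterion. For these coins and finitely supported initial states that spread, a local space-time average converges to the weak limit in total variation if and only if the size of the window diverges. We also obtain the position entropy up to $o(1)$. It lies strictly below the value suggested by the weak limit, which corrects a published formula. For the Grover coin all results are explicit.
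\end{abstract}

\maketitle

\section{Introduction}

Quantum walks appeared in the 1990s as lattice models of coherent transport~\cite{ADZ,Meyer} and have since become a standard tool for quantum algorithms~\cite{Portugal}. On the line they spread ballistically, with a PDF that oscillates from site to site~\cite{Ambainis}. Konno~\cite{Konno} and Grimmett \emph{et al.}~\cite{GJS} showed that the position divided by the time has a weak limit. Hinrichs and Mittenb\"uhler recently bounded the rate of this convergence~\cite{HM}. For two coin states, the wave function is also known pointwise with error estimates~\cite{ST}, now uniformly in the whole space-time plane~\cite{KDSU}.

The 3-state walk with the Grover coin adds localization to this picture~\cite{IKS}. Falkner and Boettcher~\cite{FB} computed its localized part and its weak limit for all initial states on one site. They also argued, with numerical support, that the weak limit equals a local average of the PDF over space or over time. Weak limits for related coins were found in Refs.~\cite{SBJ,Machida}. A weak limit, however, says nothing about the values the PDF takes, or about any nonlinear function of them. The closest result on that question is due to Bressler \emph{et al.}~\cite[Sec.~3.3]{BGPP}. For walks without band crossings, they showed that the amplitudes in a space-time box behave like sums with independent phases, \emph{provided} the stationary points obey no rational relation. They left this condition as a hypothesis and noted that it becomes harder to check as the number of coin states grows.

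Here, we prove a limit law that needs no such hypothesis and allows band crossings, localization, and arbitrary initial states. We then find the relations between the stationary points for every 3-state coin without zero entries. This is the main new step, and it decides the hypothesis of Ref.~\cite{BGPP} for these coins at all but countably many velocities. As consequences, we turn the averaging argument of Ref.~\cite{FB} into a necessary and sufficient condition, and we correct the constant in the entropy formula of Ref.~\cite{IKM}. The picture of random superpositions of plane waves goes back to Berry~\cite{Berry}. Stationary phase has been combined with equidistribution before, to estimate norms of scalar Fourier series~\cite{BH}.

Section~\ref{sec:walk} defines the walks. Section~\ref{sec:long} gives the limit law of the wave function and the classification of its phases. Section~\ref{sec:pdf} applies both to the PDF, and Sec.~\ref{sec:conclusion} concludes. The proofs are in the appendices.

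\section{The 3-State Quantum Walk and Its Generalizations}
\label{sec:walk}

Let $\psi_n^t\in\mathbb C^s$ be the state at site $n$ and time $t$, with $\sum_n|\psi_n^0|^2=1$. The PDF is $p(n,t)=|\psi_n^t|^2$. In terms of $\tilde\psi^t(k)=\sum_n\EXP{-\I kn}\psi_n^t$, a homogeneous walk of finite range evolves by
\begin{equation}
\tilde\psi^{t+1}(k)=U(k)\,\tilde\psi^t(k),
\end{equation}
where $U(k)$ is unitary and its entries are trigonometric polynomials. The 3-state walk with coin $\mat C\in\mathrm U(3)$ has
\begin{equation}
U(k)=\mathrm{diag}(\EXP{\I k},1,\EXP{-\I k})\,\mat C,
\label{eq:three}
\end{equation}
and the Grover coin is $\mat C_{ij}=\frac23-\delta_{ij}$.

By Rellich's theorem for normal matrices~\cite[Ch.~II, Thm.~1.10]{Kato},
\begin{equation}
U(k)=\sum_r\EXP{\I\omega_r(k)}\,\Pi_r(k),\qquad k\in\mathbb R,
\label{eq:bands}
\end{equation}
where the $\omega_r$ and the mutually orthogonal projections $\Pi_r$ are real analytic, even at crossings. We take the functions $\EXP{\I\omega_r}$ to be distinct, so that $k\to k+2\pi$ permutes these \emph{bands}. A band is \emph{linear} if $\omega_r''\equiv0$, and \emph{dispersive} otherwise. A constant band is called \emph{flat}. We fix an interval $K=[k_0,k_0+2\pi)$ such that no dispersive band has $\omega_r''(k_0)=0$.

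A \emph{stationary point} for the velocity $v$ consists of a dispersive band $r$ and a $k\in K$ with $-\omega_r'(k)=v$. We call $v$ \emph{exceptional} if it has a stationary point with $\omega_r''(k)=0$ or $k=k_0$. There are finitely many such values, and they cut the real line into open intervals. On each interval $I$ the stationary points are analytic functions $k_1(v),\dots,k_N(v)$, where $N\ge0$ depends on $I$. If $k_j$ lies on band $r$, we put $\omega_j(v)=\omega_r(k_j(v))$ and
\begin{equation}
a_j(v)=\frac{\EXP{\I\frac\pi4\,\mathrm{sgn}\,\omega_r''(k_j)}}{\sqrt{2\pi|\omega_r''(k_j)|}}\;\Pi_r(k_j)\,\tilde\psi^0(k_j).
\end{equation}
By the chain rule,
\begin{equation}
\frac{\D\omega_j}{\D v}=-v\,\frac{\D k_j}{\D v}.
\label{eq:chain}
\end{equation}
The weak limit of $n/t$ consists of atoms at the velocities of the linear bands and the density
\begin{equation}
f(v)=\sum_j|a_j(v)|^2 .
\end{equation}

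\section{Long-Time Behavior of the Wave Function}
\label{sec:long}

We first separate the localized part from the part that spreads. We then give the limit law of the latter and determine its phases for the 3-state walk.

\subsection{The Localized and the Spreading Part}

Write $\psi^t=\chi^t+\varphi^t$, where $\chi^t$ comes from the linear bands and $\varphi^t$ from the dispersive ones. Put
\begin{equation}
p_1(n,t)=|\chi_n^t|^2,\qquad w=\|\varphi^t\|_2^2=\int f\,\D v .
\end{equation}
The last equality follows from $|\D v|=|\omega_r''\,\D k|$. For the Grover coin, $p_1$ is the stationary distribution of Ref.~\cite{FB}.

\begin{lemma}
\label{lem:bounds}
For every walk there are $q>2$ and $C$ such that, for all $\psi^0\in\ell^1$ and $t\ge1$,
\begin{gather*}
\|\chi^t\|_1\le C\|\psi^0\|_1,\qquad \|\varphi^t\|_1\le C\,t^{1/2}\|\psi^0\|_1,\\
\|\varphi^t\|_q\le C\,t^{1/q-1/2}\|\psi^0\|_1,
\end{gather*}
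and $\int f^{q/2}\D v<\infty$. For every $\psi^0\in\ell^2$,
\begin{equation}
\sum_n\big|p(n,t)-p_1(n,t)-|\varphi_n^t|^2\big|\to0 .
\label{eq:split}
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:bounds}. By Eq.~(\ref{eq:split}), it remains to describe $\varphi^t$.

\subsection{The Random-Wave Limit}

We view the wave function from the site $\lfloor vt\rfloor$ and compare it with a sum of plane waves. For integers $x,\tau$, let
\begin{align}
Y^t_{x,\tau}(v)&=\sqrt t\;\varphi^{t+\tau}_{\lfloor vt\rfloor+x},\\
Z_{x,\tau}(v,\theta)&=\sum_{j=1}^N a_j(v)\,\EXP{\I(\theta_j+xk_j+\tau\omega_j)} .
\end{align}
The constraints on the phases $\theta_j$ are recorded, for each interval $I$, by the lattice
\begin{equation}
\Lambda=\Big\{m\in\mathbb Z^N:\sum_jm_j=0,\ m\cdot k(v)\in2\pi\mathbb Z\text{ on }I\Big\}.
\end{equation}
For $m\in\Lambda$, Eq.~(\ref{eq:chain}) shows that $m\cdot\omega$ is constant on $I$. Let $\Theta$ be uniformly distributed on
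\begin{equation}
\{\theta\in(\mathbb R/2\pi\mathbb Z)^N:\ \EXP{\I m\cdot\theta}=\EXP{\I t\,m\cdot\omega}\text{ for all }m\in\Lambda\}.
\label{eq:coset}
\end{equation}
This set is a coset of a closed subgroup. Therefore
\begin{equation}
\E\,\EXP{\I m\cdot\Theta}=
\begin{cases}\EXP{\I t\,m\cdot\omega},&m\in\Lambda,\\ 0,&m\notin\Lambda.\end{cases}
\label{eq:haar}
\end{equation}

\begin{theorem}
\label{thm:wave}
Consider any walk and any normalized $\psi^0\in\ell^2$. Let $\Phi(v,y)$ depend on $v$ and on finitely many vectors $y=(y_{x,\tau})$. Assume that $\Phi$ is measurable in $v$, continuous in $y$, and unchanged when all $y_{x,\tau}$ are multiplied by a common phase. Assume also that $|\Phi(v,y)|\le g(v)+C|y|^2$ with $g$ integrable. Then, as $t\to\infty$,
\begin{equation}
\int\Phi\big(v,Y^t(v)\big)\D v-\int\E\,\Phi\big(v,Z(v,\Theta)\big)\D v\to0 .
\label{eq:wave}
\end{equation}
\end{theorem}

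The proof is in Appendix~\ref{app:wave}. In particular, the values of $t\,(p-p_1)$ at sites with $n/t$ near $v$ are distributed like $|Z_{0,0}(v,\Theta)|^2$.

The weak limit is the mean of this law. Indeed, let $e_j$ be the unit vectors of $\mathbb Z^N$. If $i\ne j$ and $e_i-e_j\in\Lambda$, then $k_i=k_j$, so $a_i$ and $a_j$ belong to different bands and are orthogonal. Equation~(\ref{eq:haar}) thus gives
\begin{equation}
\E\,|Z_{0,0}|^2=f(v).
\label{eq:mean}
\end{equation}

\subsection{The Phases of the 3-State Walk}

To use Theorem~\ref{thm:wave} one has to know $\Lambda$. For a general 3-state coin, the stationary points are among the eight solutions of an algebraic equation on a curve of genus two. Nevertheless, only two cases occur.

We call a coin \emph{paired} if the walk has a flat band, or if both numbers
\begin{equation}
\frac{\mat C_{11}\mat C_{22}\mat C_{33}}{\det\mat C}
\qquad\text{and}\qquad
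\frac{\mat C_{22}^3}{\det\mat C}
\label{eq:criterion}
\end{equation}
are real. The coins with a flat band are listed in Ref.~\cite{SBJB}. All real coins are paired, while almost every coin in $\mathrm U(3)$ is not.

\begin{theorem}
\label{thm:phases}
Let $\mat C\in\mathrm U(3)$ have no zero entry. Then $p_1$ and the law of $\Theta$ do not depend on $t$, and the following holds on every interval $I$.

(a) If $\mat C$ is not paired, then $\Lambda=\{0\}$. The phases $\Theta_j$ are independent and uniform.

(b) If $\mat C$ is paired, the stationary points form pairs $\{j,\sigma j\}$, and $\Lambda=\{m:m_j=m_{\sigma j},\ \sum_jm_j=0\}$. Up to a common phase, $\Theta_{\sigma j}=-\Theta_j$, and the phases of different pairs are independent and uniform.

In both cases, no difference $\omega_i-\omega_j$ with $i\ne j$ is constant on $I$.
\end{theorem}

The proof, in Appendix~\ref{app:phases}, continues a relation among the $k_j$ to complex velocities. In case (a) it shows that $m\cdot k$ is nonconstant for every $m\ne0$ with zero sum. The hypothesis of Ref.~\cite{BGPP} then holds for all but countably many $v$. In case (b) that hypothesis fails whenever $N\ge4$.

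The same appendix proves conclusion (b) for any number of coin states with consecutive integer steps, if $\mat C$ is real, $\mat C_{11}\mat C_{12}\mat C_{21}\ne0$, and the characteristic polynomial of $U$ is irreducible.

\section{Limit Distribution of the Unsmoothed PDF}
\label{sec:pdf}

We now apply the limit law to local averages and to the entropy, and then evaluate it for the Grover coin.

\subsection{Convergence of Local Averages}

The weak limit assigns to site $n$ the probability $f_t(n)=\int_{n/t}^{(n+1)/t}f\,\D v$. The total error of an average over $L$ sites and $T$ time steps is
\begin{multline}
\varepsilon_t(L,T)=\sum_n\Big|\frac1{LT}\sum_{x=0}^{L-1}\sum_{\tau=0}^{T-1}(p-p_1)(n+x,t+\tau)\\
-f_t(n)\Big| .
\end{multline}

\begin{theorem}
\label{thm:average}
Let $L_t$ and $T_t$ be positive integers of order $o(t)$.

(a) For every walk and initial state, $L_t\to\infty$ implies $\varepsilon_t(L_t,T_t)\to0$.

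(b) For a 3-state coin without zero entries, $L_tT_t\to\infty$ suffices.

(c) For every walk and every finitely supported initial state with $w>0$, we have $\liminf_t\varepsilon_t(L,T)>0$ for all fixed $L$ and $T$.
\end{theorem}

The proof is in Appendix~\ref{app:average}. For the coins in (b) and the states in (c), the average therefore converges in total variation if and only if $L_tT_t\to\infty$. Spatial and temporal averages both work, as proposed in Ref.~\cite{FB}, however slowly the window grows. A fixed window always leaves a finite error.

\subsection{Entropy}

Let $H(t)=-\sum_np(n,t)\ln p(n,t)$.

\begin{theorem}
\label{thm:entropy}
For every walk and every normalized $\psi^0\in\ell^1$,
\begin{multline}
H(t)=w\ln t-\sum_np_1\ln p_1\\
-\int f\ln f\,\D v-\Gamma_t+o(1),
\label{eq:entropy}
\end{multline}
where
\begin{equation}
\Gamma_t=\int\E\Big[|Z_{0,0}|^2\ln\frac{|Z_{0,0}|^2}{f}\Big]\D v .
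\end{equation}
If $\psi^0$ is finitely supported and $w>0$, then $\liminf_t\Gamma_t>0$. For a 3-state coin without zero entries, $\Gamma_t$ does not depend on $t$.
\end{theorem}

The proof is also in Appendix~\ref{app:average}. The term $\Gamma_t$ is the entropy lost to interference, and the weak limit does not see it.

For the 2-state walk with steps $\pm1$, a coin without zero entries, and an initial state at the origin, Theorem~5.1 of Ref.~\cite{IKM} states that $H(t)-\ln(t/2)\to-\int f\ln f\,\D v$. Relabeling the sites by $(n+t)/2$ gives a walk with steps $0,1$, weight $w=1$, and density $2f(2v-1)$. Applied to this walk, Theorem~\ref{thm:entropy} yields
\[
H(t)-\ln(t/2)=-\int f\ln f\,\D v-\Gamma_t+o(1),
\]
with $\liminf\Gamma_t>0$. The leading order in Ref.~\cite{IKM} is thus correct, but the constant is too large. Its derivation replaces the PDF by the weak limit inside the logarithm.

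\subsection{The Grover Coin}

Let the walk start at the origin in the state $g_0\xi_0+g_1\xi_1+g_2\xi_2$, where
\[
\xi_0=\frac{(1,1,1)}{\sqrt3},\quad \xi_1=\frac{(1,-2,1)}{\sqrt6},\quad \xi_2=\frac{(1,0,-1)}{\sqrt2}
\]
are eigenvectors of the coin, as in Ref.~\cite{SBJ}. For $|v|<1/\sqrt3$ there are two stationary points, and Appendix~\ref{app:grover} gives
\begin{equation}
|Z_{0,0}|^2=f(v)+h(v)\cos\vartheta,
\label{eq:grover}
\end{equation}
with $\vartheta$ uniform and
\begin{align}
f&=\kappa\,\big[\,|g_1-\sqrt3\,vg_2|^2+(1-3v^2)|g_0|^2\,\big],\\
h&=3v^2\kappa\,\big|(g_1-\sqrt3\,vg_2)^2+(1-3v^2)g_0^2\big|,\\
\kappa&=\frac{\sqrt2}{\pi(1-v^2)\sqrt{1-3v^2}} .
\end{align}
Here $f$ is the density of Ref.~\cite{FB}. The rescaled PDF follows the arcsine law between the envelopes $f\pm h$. Consequently,
\begin{equation}
\sum_n|p-p_1-f_t|\to\frac2\pi\int h\,\D v,
\label{eq:l1}
\end{equation}
and the entropy correction is
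\begin{equation}
\Gamma=\int\Big[f-\sqrt{f^2-h^2}+f\ln\frac{f+\sqrt{f^2-h^2}}{2f}\Big]\D v .
\label{eq:gamma}
\end{equation}

For every real initial state, $h=3v^2f$. The total error of the weak limit is then fixed by the second moment:
\begin{equation}
\sum_n|p-p_1-f_t|\to\frac6\pi\lim_{t\to\infty}\frac{\langle n^2\rangle}{t^2}.
\end{equation}
For example, the state $(0,1,0)$ has $f=\sqrt2/(\pi\sqrt{1-3v^2})$, and the error tends to $2/(\pi\sqrt6)\approx0.26$.

\section{Conclusion}
\label{sec:conclusion}

The weak limit of a homogeneous quantum walk on the line is the mean of a finer limit law, which describes the PDF without any smoothing. For 3-state coins without zero entries we determined this law completely. It tells exactly which local averages reproduce the weak limit, and it gives the constant term of the entropy. We have not estimated the rate of convergence in Theorem~\ref{thm:wave}. That theorem also covers coins with zero entries and complex coins with more than three states, but we have not classified the lattice $\Lambda$ for them.

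\appendix

\section{Bounds for the two parts}
\label{app:bounds}

We prove Lemma~\ref{lem:bounds}. By translation invariance and the triangle inequality, it suffices to prove the three norm bounds for a unit vector at the origin.

Let $\chi^{c,t}$ collect the linear bands with $-\omega_r'=c$. Its Fourier transform is analytic and periodic, and $(\I\partial_k-ct)\tilde\chi^{c,t}$ is bounded uniformly in $k$ and $t$. By Parseval's identity,
\[
\sum_n\big[1+(n-ct)^2\big]\,|\chi_n^{c,t}|^2\le C .
\]
The Cauchy--Schwarz inequality gives $\|\chi^t\|_1\le C$. Since $\psi^t$ occupies $O(t)$ sites, we also get $\|\varphi^t\|_1\le\|\psi^t\|_1+\|\chi^t\|_1\le C\sqrt t$.

Let $M\ge1$ bound the orders of the zeros of the dispersive $\omega_r''$ in $K$. For small $\delta$, split the Fourier integral as $\varphi^t=\varphi^{\rm near}+\varphi^{\rm far}$, where $\varphi^{\rm near}$ comes from the $\delta$-neighborhoods of these zeros. Then $\|\varphi^{\rm near}\|_2^2\le C\delta$. The rest of $K$ consists of boundedly many intervals on which $|\omega_r''|\ge\delta^M/C$. Van der Corput's lemma~\cite{Stein} gives $\|\varphi^{\rm far}\|_\infty\le C_1(t\delta^M)^{-1/2}$. Wherever $|\varphi_n^t|$ exceeds twice this bound, we have $|\varphi_n^t|\le2|\varphi_n^{\rm near}|$. With $R=4C_1^2\delta^{-M}$ this means
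\[
\sum_{n:\ t|\varphi_n^t|^2>R}|\varphi_n^t|^2\le CR^{-1/M}.
\]
Fix $0<\epsilon<1/M$. Integration against $R^{\epsilon-1}\D R$ shows that $\sum_n|\varphi_n^t|^2(t|\varphi_n^t|^2)^\epsilon\le C$. This is the third bound, with $q=2+2\epsilon$.

For $\psi^0\in\ell^1$ the function $\tilde\psi^0$ is bounded, so $\int|a_j|^q\D v\le C\int_K|\omega_r''|^{-\epsilon}\D k<\infty$. Finally, the sum in Eq.~(\ref{eq:split}) is at most $2\sum_n|\chi_n^t||\varphi_n^t|$. For $\psi^0\in\ell^1$ this is at most $2\|\chi^t\|_1\|\varphi^t\|_q\to0$. The same expression is Lipschitz in $\psi^0$ on bounded subsets of $\ell^2$, uniformly in $t$, so the limit extends to all $\psi^0\in\ell^2$.

\section{Equidistribution of the phases}
\label{app:wave}

We prove Theorem~\ref{thm:wave}. Put $\theta_j^t(v)=\lfloor vt\rfloor k_j(v)+t\omega_j(v)$. The first step is
\begin{equation}
\int\big|Y^t_{x,\tau}(v)-Z_{x,\tau}(v,\theta^t(v))\big|^2\D v\to0,
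\label{eq:L2}
\end{equation}
a lattice version of the familiar asymptotics of the free Schr\"odinger equation~\cite{RS}.

Replacing $\tilde\psi^0$ by $\EXP{\I xk}U^\tau\tilde\psi^0$ reduces Eq.~(\ref{eq:L2}) to $x=\tau=0$. Both terms are linear maps from $\psi^0\in\ell^2$ to $L^2(\D v)$, bounded uniformly in $t$. We may therefore assume that $\tilde\psi^0$ is smooth and vanishes near the finitely many $k$ at which some dispersive band has an exceptional velocity. All stationary points in its support are then nondegenerate. The method of stationary phase~\cite{Stein} gives
\[
\sqrt t\,\varphi_n^t=\sum_ja_j\,\EXP{\I(nk_j+t\omega_j)}\Big|_{v=n/t}+O(1/t),
\]
uniformly for bounded $n/t$. When $|n|/t$ exceeds twice the largest speed, integration by parts gives $\varphi_n^t=O(n^{-2})$. By Eq.~(\ref{eq:chain}), the $v$-derivative of $nk_j+t\omega_j$ is $(n-vt)\,\D k_j/\D v$. Hence moving $v$ within $[n/t,(n+1)/t)$ changes the sum by $O(1/t)$. This proves Eq.~(\ref{eq:L2}).

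Next, every sequence of times has a subsequence along which the integrals in Eq.~(\ref{eq:L2}) are summable, for all the pairs $(x,\tau)$ involved. Along it, $Y^t-Z(v,\theta^t)$ tends to zero almost everywhere and is dominated in $L^2$. Also $|Z|^2\le Cf(v)$ for all phases. Since $\Phi(v,\cdot)$ is uniformly continuous on bounded sets, dominated convergence lets us replace $Y^t$ by $Z(v,\theta^t)$ in Eq.~(\ref{eq:wave}).

On each $I$, the function $\Phi(v,Z(v,\theta))$ is continuous in $\theta$ and bounded by $g+Cf$. Its Fej\'er means in $\theta$ converge to it in the norm $\int_I\sup_\theta|\cdot|\,\D v$. Because of the invariance under a common phase, they contain only terms
\[
g_m(v)\,\EXP{\I m\cdot\theta},\qquad g_m\in L^1(I),\quad\sum_jm_j=0 .
\]
It suffices to treat one such term. Put $E_t(v)=\EXP{\I m\cdot\theta^t(v)}$. If $m\in\Lambda$, then $E_t=\EXP{\I t\,m\cdot\omega}$, in agreement with Eq.~(\ref{eq:haar}).

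If $m\notin\Lambda$, the analytic function $\EXP{\I m\cdot k(v)}-1$ has only isolated zeros. By density we may take $g_m=(\EXP{\I m\cdot k}-1)\,G$ with $G$ smooth and compactly supported in $I$. Equation~(\ref{eq:chain}) gives
\[
E_t(v+1/t)=\EXP{\I m\cdot k(v)}E_t(v)+O(1/t)
\]
on the support of $G$. Therefore
\begin{align*}
\int g_mE_t\,\D v&=\int\big[G(v-1/t)-G(v)\big]E_t\,\D v+O(1/t)\\
&=O(1/t),
\end{align*}
again in agreement with Eq.~(\ref{eq:haar}). This proves the theorem.

\section{Relations between stationary points}
\label{app:phases}

We prove Theorem~\ref{thm:phases}. A global phase of the coin changes neither the claim nor the criterion, so we take $\det\mat C=1$. Let $\alpha,\beta,\gamma$ be the diagonal entries of $\mat C$, and put $z=\EXP{\I k}$.

\subsection{The spectral curve}

Since $U\in\mathrm{SU}(3)$ for $|z|=1$, its characteristic polynomial is
\begin{align}
F&=\lambda^3-\Big(\alpha z+\beta+\frac\gamma z\Big)\lambda^2+\Big(\bar\gamma z+\bar\beta+\frac{\bar\alpha}z\Big)\lambda-1\notag\\
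&=A_+z+B+A_-/z,
\end{align}
where
\begin{gather*}
A_+=\lambda(\bar\gamma-\alpha\lambda),\qquad A_-=\lambda(\bar\alpha-\gamma\lambda),\\
B=\lambda^3-\beta\lambda^2+\bar\beta\lambda-1 .
\end{gather*}
We now let $z$ be complex. The velocity becomes the meromorphic function $v=-\D\ln\lambda/\D\ln z$ on the curve $F=0$. The reflection $(z,\lambda)\mapsto(1/\bar z,1/\bar\lambda)$ preserves the curve and sends $v$ to $\bar v$.

At $z=0$ and at $z=\infty$ the three roots have different orders, so each is a convergent Laurent series. Their leading terms are
\[
\begin{array}{c|ccc}
 &v=-1&v=0&v=1\\ \hline
z\to0&z/\bar\alpha&\bar\alpha/\gamma&\gamma/z\\
z\to\infty&\alpha z&\bar\gamma/\alpha&1/(\bar\gamma z)
\end{array}
\]
We call the points of the first row $P_{-1},P_0,P_1$ and those of the second row $Q_{-1},Q_0,Q_1$. They are the zeros and the poles of $z$, all simple.

From $\mat C^{-1}=\mat C^\dagger$ we get $\bar\gamma=\alpha\beta-\mat C_{12}\mat C_{21}$ and $\bar\alpha=\beta\gamma-\mat C_{23}\mat C_{32}$. Hence
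\begin{equation}
\begin{aligned}
\lambda&=\alpha z+\mat C_{12}\mat C_{21}/\alpha+O(1/z)&&\text{at }Q_{-1},\\
\lambda&=\gamma/z+\mat C_{23}\mat C_{32}/\gamma+O(z)&&\text{at }P_1 .
\end{aligned}
\label{eq:ends}
\end{equation}
The constant terms are nonzero, so $v$ is a local coordinate at these two points. By reflection, the same holds at $P_{-1}$ and $Q_1$.

If $F$ is reducible, it has a root that is a Laurent polynomial in $z$ and divides $1$, hence a monomial. By the table and Eq.~(\ref{eq:ends}), this root is a constant $\lambda_0$, and the remaining quadratic factor is irreducible. So either $F$ is irreducible or there is exactly one flat band. Let $\Sigma$ be the compact Riemann surface of $F$ in the first case and of the quadratic factor in the second. Since $v$ is nonconstant on $\Sigma$, its bands are dispersive. Thus $p_1$ does not depend on $t$.

We call a point of $\Sigma$ \emph{real} if $|z|=1$. At a real point $z$ is a local coordinate, by Eq.~(\ref{eq:bands}). The stationary points are exactly the real points of $\Sigma$ with the given value of $v$. Let $D$ be the degree of $v$ on $\Sigma$.

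\subsection{The zeros of the velocity}

Assume here that $F$ is irreducible. Then $\lambda$ has degree two on $\Sigma$. The function
\[
y=z\,\partial_zF=A_+z-A_-/z=2A_+z+B
\]
satisfies $y^2=B^2-4A_+A_-$, a polynomial of degree six. So $\Sigma$ has genus $g\le2$, and $\lambda$ has $2g+2$ ramification points, which we denote by $W$.

Every $W$ is real. To see this, note that $A_+z^2+Bz+A_-$ never vanishes identically in $z$, so its two roots on the Riemann sphere depend continuously on $\lambda$. At $\lambda=0$ and $\lambda=\infty$ they are $0$ and $\infty$. For $|\lambda|\ne1$, unitarity forbids a root with $|z|=1$, so one root stays inside the unit circle and the other outside. For $|\lambda|=1$, the roots are permuted by $z\mapsto1/\bar z$, so a double root has $|z|=1$.

It follows that $v=-(z/\lambda)\,\D\lambda/\D z$ has a simple zero at each $W$. It also has simple zeros at $P_0$ and $Q_0$, since $\lambda$ is unramified there. At every other point with $z\ne0,\infty$, the function $\lambda$ is a local coordinate and $v\ne0$. Thus
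\begin{equation}
v^{-1}(0)=\{P_0,Q_0\}\cup\{W\},\qquad D=2g+4 .
\label{eq:fiber}
\end{equation}

With or without a flat band, we have now shown that $v$ is a local coordinate at every zero and pole of $z$ on $\Sigma$.

\subsection{Blocks}

Near a regular value, $v$ has $D$ inverse branches $(z_j(v),\lambda_j(v))$, which we call sheets. Let
\[
\mat R=\Big\{m\in\mathbb Z^D:\ \prod_jz_j^{m_j}\text{ is constant}\Big\}.
\]
Each $m\in\Lambda$, extended by zero on the nonreal sheets, lies in $\mat R$. We put sheets $i$ and $j$ in the same \emph{block} if $m_i=m_j$ for all $m\in\mat R$. Analytic continuation along loops preserves $\mat R$ and permutes the sheets transitively. Hence the blocks are defined over every regular value, and they have a common size $b$ dividing $D$.

Continue a relation $m\in\mat R$ to a neighborhood of $v=u$, where $P_u,Q_u\in\Sigma$. Exactly one sheet has $z_i$ of order $v-u$, exactly one has $z_j$ of order $(v-u)^{-1}$, and all others have finite nonzero limits. The product can be constant only if $m_i=m_j$. So the sheets through $P_u$ and $Q_u$ share a block, and $b\ge2$.

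In particular, $e_i-e_j\notin\mat R$ for all $i\ne j$, since otherwise $\{i\}$ would be a block. By Eq.~(\ref{eq:chain}), this proves the last sentence of Theorem~\ref{thm:phases}.

In the product of the $z_j$ over one block, each zero cancels against a pole. The symmetric functions of these products are single-valued and bounded, hence constant. So each block product is constant, with the same constant for all blocks by transitivity. We conclude that
\begin{equation}
\mat R=\{m:\ m\text{ is constant on each block}\}.
\label{eq:blocks}
\end{equation}

\subsection{Blocks of size two}

We claim that $b=2$ if and only if $\Sigma$ has a symmetry
\begin{equation}
\sigma(z,\lambda)=(z_*/z,\ \lambda_*/\lambda)
\label{eq:sigma}
\end{equation}
with constants $z_*,\lambda_*$. Such a map preserves $v$, so $e_j+e_{\sigma j}\in\mat R$ and $b=2$. Conversely, if $b=2$, exchanging the members of each block defines a holomorphic involution $\sigma$ with $z\circ\sigma=z_*/z$. Since $\D\ln\lambda=-v\,\D\ln z$, the product $\lambda\cdot(\lambda\circ\sigma)$ is constant too.

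If there is a flat band, then $\lambda_0=\bar\gamma/\alpha=\bar\alpha/\gamma$, and the equation of $\Sigma$ is
\[
\lambda+\frac1{\lambda_0\lambda}=\alpha z+\frac\gamma z+\mathrm{const}.
\]
It has the symmetry (\ref{eq:sigma}) with $z_*=\gamma/\alpha$ and $\lambda_*=1/\lambda_0$.

If $F$ is irreducible, the symmetry means $-\lambda^3F(z_*/z,\lambda_*/\lambda)=F(z,\lambda)$, that is,
\[
\lambda_*^3=1,\quad \alpha=\lambda_*\bar\alpha/z_*,\quad \beta=\lambda_*\bar\beta,\quad \gamma=\lambda_*\bar\gamma z_* .
\]
These equations imply that $\beta^3$ and $\alpha\beta\gamma$ are real. Conversely, if both are real, then $\lambda_*=\beta/\bar\beta$ and $z_*=\lambda_*\bar\alpha/\alpha$ solve them.

Thus $b=2$ exactly for paired coins. In both cases $|z_*|=1$, so $\sigma$ pairs the stationary points. If $m_j=m_{\sigma j}$ and $\sum_jm_j=0$, then $\prod z_j^{m_j}=\prod\lambda_j^{m_j}=1$. With Eq.~(\ref{eq:blocks}) this identifies $\Lambda$. The set (\ref{eq:coset}) then consists of all $\theta$ for which $\theta_j+\theta_{\sigma j}$ is the same for every pair. This is part (b).

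\subsection{Larger blocks}

Now let the coin be unpaired, so that $F$ is irreducible and $b>2$. If $b=D$, then $\mat R$ contains no nonzero vector with zero sum, and we are done. Otherwise Eq.~(\ref{eq:fiber}) leaves only $g\in\{1,2\}$, with two blocks of size $b=g+2$. A nonzero $m\in\mat R$ with zero sum is then nonzero on every sheet. It therefore suffices to show that the sheets are never all real. We first prove $|\alpha|=|\gamma|$ and then count the real sheets.

As in Ritt's theory of composite maps~\cite{Ritt}, the blocks factor $v$. They form a connected double cover $\Sigma'$ of the $v$-sphere, with a map $\varpi:\Sigma\to\Sigma'$ of degree $b$. By the Riemann--Hurwitz formula, $\Sigma'$ has genus zero or one.

\emph{Genus zero.} Over $v=0$, one block consists of $P_0$, $Q_0$, and $g$ of the points $W$. The other consists only of points $W$. We may regard $\varpi$ as a meromorphic function with simple zeros on the first block and simple poles on the second. Let $\iota$ exchange the two points over each $\lambda$; its fixed points are the $W$. The simple poles cancel in $\varpi+\varpi\circ\iota$, so this function is constant. It vanishes at a point $W$ of the first block. Hence $\iota$ preserves the zeros of $\varpi$, which forces $\iota P_0=Q_0$. So $\bar\alpha/\gamma=\bar\gamma/\alpha$, and $|\alpha|=|\gamma|$.

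\emph{Genus one.} Now $\Sigma'$ has an equation $\rho^2=E(v)$, with $E$ squarefree of degree three or four. The form $\D v/\rho$ is holomorphic on $\Sigma$. Write $y^2=\Delta_0^2\Delta_1$, with $\Delta_1(\lambda)$ squarefree of degree $2g+2$ and $\deg\Delta_0=2-g$. Every holomorphic form is $\D\lambda/\sqrt{\Delta_1}$ times a polynomial of degree less than $g$. Hence
\begin{equation}
\frac{\D v}\rho=\ell(\lambda)\,\frac{\D\lambda}y,\qquad\deg\ell\le1 .
\label{eq:form}
\end{equation}
Differentiating $F=0$ gives
\[
v=\frac{y}{\lambda\,\partial_\lambda F},\qquad \frac{\D\lambda}y=-\frac{\D z}{z\,\partial_\lambda F}.
\]
At a point $W$ we have $y=0$ and $\D y=2A_+\D z$. Here $A_+\ne0$, because the double root $z$ is finite. Since $v$ has a simple zero, $\partial_\lambda F\ne0$ there, and $\D v=2A_+\D z/(\lambda\,\partial_\lambda F)$. Equation~(\ref{eq:form}) gives $\rho\,\ell=-2A_+z/\lambda$ at $W$. Squaring and using $A_+z=A_-/z$, we find
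\[
E(0)\,\ell(\lambda)^2=4(\bar\gamma-\alpha\lambda)(\bar\alpha-\gamma\lambda).
\]
This holds at $2g+2\ge4$ distinct values of $\lambda$, hence identically. The right side therefore has a double root, and again $|\alpha|=|\gamma|$.

\emph{Counting the real sheets.} With $|\alpha|=|\gamma|$, the product of the two roots $z$ is the unimodular constant $\gamma/\alpha$. Let $J$ be the closed subset of the unit circle over which the roots are unimodular. A point of $J$ is interior unless it equals some $\lambda(W)$. At $W$ the band has a nondegenerate extremum, and no other point lies over $\lambda(W)$, so $J$ occupies only one side. Thus $J$ consists of $g+1$ arcs.

For $|\lambda|<1$, let $z(\lambda)$ be the root inside the unit circle. It is analytic, and its only zero is at $\lambda=0$, where $z\sim\bar\alpha\lambda$. By the Schwarz lemma, $-\ln|z(\lambda)/\lambda|$ is a nonnegative harmonic function. By Herglotz's theorem it is the Poisson integral of a positive measure $\mu$, of mass $-\ln|\alpha|>0$. Across the interior of $J$, the function $z(\lambda)$ continues analytically with $|z|=1$, so $\mu$ vanishes there. Differentiating the Herglotz representation at $\lambda=\EXP{\I\omega}$ in this interior gives
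\[
\frac{\D k}{\D\omega}=1+\int\frac{\D\mu(\omega')}{2\sin^2[(\omega-\omega')/2]} .
\]
This is positive and strictly convex on each arc. For the other root, $\D k/\D\omega$ has the opposite sign. Since $v=-\D\omega/\D k$, each $v\ne0$ has at most two stationary points over each arc. Hence $N\le2g+2<D$, which proves part (a).

\subsection{Real coins with more states}

Let $U=\mathrm{diag}(z^d,z^{d-1},\dots,z^{d-s+1})\,\mat C$, under the assumptions stated after Theorem~\ref{thm:phases}. Reality and unitarity give the symmetry $\sigma(z,\lambda)=(1/z,1/\lambda)$. As $z\to\infty$, first-order perturbation theory shows that one eigenvalue of $z^{-d}U$ is
\[
\mat C_{11}+\frac{\mat C_{12}\mat C_{21}}{\mat C_{11}\,z}+O(z^{-2}),
\]
while the others tend to zero. So exactly one pole of $z$ lies over $v=-d$. It is simple, and $v$ is a local coordinate there. By the symmetry, the same holds for the zeros of $z$. The argument for $b\ge2$ applies unchanged. Since $e_j+e_{\sigma j}\in\mat R$, the blocks are the pairs $\{j,\sigma j\}$ and Eq.~(\ref{eq:blocks}) holds. Conclusion (b) follows as before.

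\section{Averages and entropy}
\label{app:average}

\subsection{Growing windows}

We prove Theorem~\ref{thm:average}. First fix $L$ and $T$. The step function $tf_t(\lfloor vt\rfloor)$ tends to $f$ in $L^1$. We use Eq.~(\ref{eq:split}) and apply Theorem~\ref{thm:wave} to $\Phi=\big|(LT)^{-1}\sum_{x,\tau}|y_{x,\tau}|^2-f(v)\big|$. This gives
\begin{equation}
\varepsilon_t(L,T)=\int\E|X|\,\D v+o(1),
\label{eq:X}
\end{equation}
where
\begin{align*}
X&=\sum_{i\ne j}c_{ij}\,\langle a_j|a_i\rangle\,\EXP{\I(\Theta_i-\Theta_j)},\\
c_{ij}&=\frac1{LT}\sum_{x,\tau}\EXP{\I x(k_i-k_j)+\I\tau(\omega_i-\omega_j)} .
\end{align*}
If $k_i=k_j$, then $\langle a_j|a_i\rangle=0$. Otherwise $c_{ij}\to0$ as $L\to\infty$. By dominated convergence, $\limsup_t\varepsilon_t(L,1)\to0$ as $L\to\infty$. For the coins of Theorem~\ref{thm:phases}, we have $\EXP{\I(\omega_i-\omega_j)}\ne1$ almost everywhere, so also $\limsup_t\varepsilon_t(1,T)\to0$ as $T\to\infty$.

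Now cut each row of an $L_t\times T_t$ window into segments of fixed length $L$. This leaves over a fraction of at most $L/L_t$. The average over the segment starting at $(x,\tau)$ is within $\varepsilon_{t+\tau}(L,1)$ of $f_{t+\tau}(\,\cdot+x)$ in $\ell^1$. The latter is within $o(1)$ of $f_t$, uniformly over the window, because translations and dilations act continuously on $L^1$. Therefore
\[
\varepsilon_t(L_t,T_t)\le\sup_{t'\ge t}\varepsilon_{t'}(L,1)+3L/L_t+o(1).
\]
Letting $t\to\infty$ and then $L\to\infty$ proves (a). The same estimate holds for columns. Using the longer side of the window at each $t$ proves (b).

\subsection{Fixed windows}

For (c), the function $\tilde\psi^0$ is analytic. Let $v_0$ be the largest velocity on the dispersive bands with $\Pi_r\tilde\psi^0\not\equiv0$. It is attained at finitely many points $(r,k^*)$, with $k^*$ interior to $K$. Near each of them,
\begin{align*}
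-\omega_r'(k)&=v_0-c\,(k-k^*)^{2\mu}+\dots,\\
\Pi_r\tilde\psi^0(k)&=(k-k^*)^\nu\,\zeta+\dots,
\end{align*}
with $c>0$, a vector $\zeta\ne0$, and integers $\mu\ge1$, $\nu\ge0$. For $v$ just below $v_0$, each such maximum has two stationary points $k_-<k^*<k_+$, and no other stationary point has a nonzero amplitude. The sign of $\omega_r''$ is $\pm$ at $k_\pm$. So, as $v\uparrow v_0$,
\begin{gather*}
k_+-k_-\asymp(v_0-v)^{\frac1{2\mu}},\qquad |a_\pm|^2\asymp(v_0-v)^{\frac{2\nu+1}{2\mu}-1},\\
\langle a_-|a_+\rangle=\I(-1)^\nu|a_+|^2\,[1+o(1)] .
\end{gather*}

Let the labels $\pm$ now refer to a maximum with the smallest value of $(2\nu+1)/(2\mu)$. We use
\[
\E|X|\ge\big|\E\,X\EXP{-\I(\Theta_+-\Theta_-)}\big| .
\]
By Eq.~(\ref{eq:haar}), a term $(i,j)$ survives on the right only if $m=e_i-e_j-e_++e_-$ lies in $\Lambda$. Then $k_i$ and $k_j$ have the same limit, and $k_i-k_j=k_+-k_-$. There are two possibilities.

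If $i$ and $j$ lie on different bands, the product of their projections tends to zero, so the term is $o(|a_+|^2)$.

If they lie on the same band, they are the right and the left point of a maximum with the same $\mu$. Then $c_{ij}\to1$. The constant $m\cdot\omega$ tends to zero and hence vanishes. If this maximum has a larger $\nu$, the term is $o(|a_+|^2)$. Otherwise it has the same $\nu$, and the term is $\I(-1)^\nu|a_i|^2[1+o(1)]$.

All leading terms thus have the same phase, and $(+,-)$ is among them. So $\E|X|\ge|a_+|^2/2$ on an interval below $v_0$ that does not depend on $t$. Equation~(\ref{eq:X}) now proves (c).

\subsection{Entropy}

We prove Theorem~\ref{thm:entropy}. Put $S(y)=-|y|^2\ln|y|^2$. For $|y|\le2$ we have $|S|\le C|y|^{3/2}$ and $|\nabla S|\le C|y|^{1/2}$. Hence, for $|y'|\le|y|\le1$,
\[
|S(y+y')-S(y)-S(y')|\le C|y'||y|^{1/2}\le C|y||y'|^{1/2}.
\]
Whichever of $|\chi_n^t|$ and $|\varphi_n^t|$ is larger, the error at site $n$ is at most $C|\chi_n^t||\varphi_n^t|^{1/2}$. By Lemma~\ref{lem:bounds} its sum over $n$ tends to zero. Therefore
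\[
H(t)=-\sum_np_1\ln p_1+w\ln t+\int S(Y^t_{0,0})\,\D v+o(1).
\]

For any $\epsilon>0$, there is a continuous function of $|y|$, with compact support in $(0,\infty)$, that differs from $S(y)$ by at most $\epsilon(|y|+|y|^q)$. Theorem~\ref{thm:wave} applies to that function. By Lemma~\ref{lem:bounds}, the integral of $|Y^t_{0,0}|+|Y^t_{0,0}|^q$ is bounded in $t$. The same holds for $Z_{0,0}$, since $|Z_{0,0}|^2\le Cf$ and $f$ has bounded support. We may thus replace $S(Y^t_{0,0})$ by $\E S(Z_{0,0})$. With Eq.~(\ref{eq:mean}) this gives Eq.~(\ref{eq:entropy}).

The functions $|Z_{0,0}|^2$ and $f$ are densities of mass $w$ in the variables $(v,\Theta)$. Pinsker's inequality and Eq.~(\ref{eq:X}) give
\[
\Gamma_t\ge\frac{\varepsilon_t(1,1)^2}{2w}+o(1).
\]
Positivity now follows from Theorem~\ref{thm:average}(c). Independence of $t$ follows from Theorem~\ref{thm:phases}.

\section{Calculations for the Grover coin}
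\label{app:grover}

The two dispersive bands join into one curve,
\[
\lambda=-\EXP{2\I\eta},\qquad\sin\eta=\frac{\sin(k/2)}{\sqrt3},\qquad|k|<2\pi,
\]
with $|\eta|<\pi/2$. Differentiation gives
\begin{gather*}
v=-\frac{\cos(k/2)}{\sqrt3\cos\eta},\qquad 1-3v^2=2\tan^2\eta,\\
|\omega''|=\frac{(1-v^2)\sqrt{1-3v^2}}{2\sqrt2}=\frac1{2\pi\kappa}.
\end{gather*}
Each $|v|<1/\sqrt3$ thus has two stationary points $\pm k$. Because $\mat C=2\xi_0\xi_0^\dagger-1$, the eigenvector has components proportional to $(1+\lambda/z)^{-1}$, $(1+\lambda)^{-1}$, and $(1+\lambda z)^{-1}$. It is therefore parallel to
\[
(1,1,1)+\I\big(\cot(\eta-k/2),\ \cot\eta,\ \cot(\eta+k/2)\big).
\]
The first and third cotangents have sum $-\cot\eta$ and difference $-3\cot(k/2)$. The normalized eigenvectors are consequently
\[
u_\pm=\frac1{\sqrt2}\Big(\xi_1-\sqrt3\,v\,\xi_2\pm\I\sqrt{1-3v^2}\,\xi_0\Big),
\]
with overlap $\langle u_-|u_+\rangle=3v^2$.

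Up to phases, $a_\pm=\sqrt\kappa\,\langle u_\pm|\psi_0^0\rangle\,u_\pm$. By Theorem~\ref{thm:phases} with $N=2$, the difference $\Theta_+-\Theta_-$ is uniform. This gives Eq.~(\ref{eq:grover}) with $f=|a_+|^2+|a_-|^2$ and $h=2|\langle a_-|a_+\rangle|$, which are the stated expressions. Equation~(\ref{eq:l1}) follows from Eq.~(\ref{eq:X}) and $\E|\cos\vartheta|=2/\pi$.

For the entropy, write $h/f=2\rho/(1+\rho^2)$ with $0\le\rho\le1$. Then
\[
1+\frac hf\cos\vartheta=\frac{|1+\rho\,\EXP{\I\vartheta}|^2}{1+\rho^2},
\]
and the Fourier series of its logarithm begins with $-\ln(1+\rho^2)+2\rho\cos\vartheta$. The integrand of $\Gamma$ is therefore $\rho h-f\ln(1+\rho^2)$, which is Eq.~(\ref{eq:gamma}).

\end{document}
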